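\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\EFO}{\textsf{EF1}}
\newcommand{\EFc}{\textsf{EF}$c$}
\newcommand{\IR}{\operatorname{ratio}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\E}{\mathbb{E}}

\title[How Much Does Lying Pay?]{How Much Does Lying Pay? Drafts Are the Least Manipulable Fair Ordinal Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A draft that proceeds in rounds divides indivisible objects without envy beyond one object, but it can let an agent nearly double her utility by misreporting her ranking. Can another rule based on rankings be as fair and reward lying less? We show that it cannot. For any number of agents, once there are at least $300$ objects per agent, every deterministic rule that allocates all objects and is envy-free up to one object has incentive ratio at least $2$, which is the known upper bound for drafts. No neutrality, nonbossiness or efficiency is assumed. With nine objects per agent the ratio is already at least $3/2$, and strategy-proofness fails even for lexicographic preferences. Every strategy-proof rule that allocates all objects permits envy of a fixed fraction of a bundle, however many agents there are. Finally, when agents may report ties and there are enough objects, no fair rule with fixed bundle sizes is even weakly strategy-proof.
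\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\begin{flushright}\small
\emph{For your shame ye shall have double.}\par
--- Isaiah 61:7 (King James Version)
\end{flushright}
\medskip

Heirs who share a library, teams that recruit players and students who choose courses often settle the matter by taking turns. Such a draft asks only for rankings, and if it proceeds in rounds it is \emph{envy-free up to one object} (\EFO): whoever envies another's bundle stops doing so when one object is taken out of it \citep{Budish2011}. Its weakness is that honesty need not pay. Students at Harvard Business School exploited this weakness, and their welfare suffered as a result \citep{BudishCantillon2012}. A designer would therefore like to know how much of the reward for lying is due to taking turns, and how much to fairness itself.

An example shows how large the reward can be. Dana, Eli and Farah inherit seven paintings and use the block--snake draft of \citet{CY2026}. Dana ranks the paintings $1,2,\dots,7$. She values the first two almost equally and the others hardly at all. Eli and Farah both rank them $2,3,\dots,7,1$. If Dana is truthful, she takes painting $1$ and loses painting $2$ to Eli. If she reverses her first two choices, she obtains both, and her utility nearly doubles (Table~\ref{tab:intro}).

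\begin{table}[ht]
\centering\small
\begin{tabular}{llccc}
\toprule
Dana's report & Picking order & Dana & Eli & Farah\\
\midrule
$1,2,3,\dots,7$ (true) & D E F $\mid$ E D F $\mid$ F & $\{1,5\}$ & $\{2,4\}$ & $\{3,6,7\}$\\
$2,1,3,\dots,7$ & D E F $\mid$ E D F $\mid$ F & $\{1,2\}$ & $\{3,5\}$ & $\{4,6,7\}$\\
\bottomrule
\end{tabular}
\medskip
\caption{A manipulation of a draft. Dana receives one of her two favorite paintings if she is truthful and both if she lies.}\label{tab:intro}
\end{table}

The largest factor by which a lie can multiply an agent's utility is the \emph{incentive ratio} of the rule. For drafts it never exceeds $2$ \citep{XL2020}. Our main result is that no fair rule based on rankings does better. For every number of agents, with at least $300$ objects per agent, every rule that allocates all objects and satisfies \EFO\ has incentive ratio at least $2$ (Theorem~\ref{thm:main}). By this measure, the whole incentive cost of a draft is the cost of fairness.

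Our second set of results asks whether the conflict disappears when there are fewer objects or when more envy is tolerated. With at most two objects per agent, the booster draft of \citet{Caspari2026} is fair and strategy-proof. With nine or more, every fair rule has incentive ratio at least $3/2$ (Theorem~\ref{thm:nine}). Strategy-proofness can be restored only by tolerating envy proportional to the size of a bundle, so the booster draft is, up to a constant factor, the fairest strategy-proof rule (Theorem~\ref{thm:envy}). None of these constants depends on the number of agents, so the conflict does not fade in large groups.

Our last results concern \emph{weak strategy-proofness}, which excludes only lies that pay under every utility consistent with the liar's ranking. When ties may be reported and there are enough objects, it is incompatible with fairness and fixed bundle sizes (Theorem~\ref{thm:ties}). With strict rankings and an even division, it is incompatible with fairness among neutral and nonbossy rules (Proposition~\ref{prop:nb}).

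The closest results are those of \citet{CY2026} and \citet{TY2023}. The former show that fairness conflicts with weak strategy-proofness for drafts and for neutral two-agent rules, and ask whether the incentive cost reaches beyond drafts when there are three or more agents. The latter place the best incentive ratio of \EFO\ mechanisms between $3/2$ and $2$, with a lower bound that comes from a two-agent example. We close this gap for rules based on rankings, for each number of agents. This determines the size of the incentive cost, but it does not settle the question of Chernulich and Yenmez in its exact form, which concerns weak strategy-proofness of possibly bossy rules on strict rankings.

Section~\ref{sec:model} presents the model and Section~\ref{sec:manip} the measure of manipulability. Section~\ref{sec:main} contains the main results, and Section~\ref{sec:wsp} treats weak strategy-proofness. Section~\ref{sec:lit} reviews the literature and Section~\ref{sec:conclusion} lists open questions. Proofs not given in the text are in Appendix~\ref{app:proofs}.

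\section{Model}\label{sec:model}

We use the model of \citet{CY2026}.

\subsection{Agents and objects}

The agents are $N=\{1,\dots,n\}$ with $n\ge2$, and we write $d=n-1$ for the number of rivals that each of them faces. The set $O$ contains $T=kn+r$ objects, where $0\le r<n$. An \emph{allocation} $x$ gives the agents disjoint bundles $x_i\subseteq O$. It is \emph{non-wasteful} if the bundles cover $O$.

\subsection{Preferences, dominance, fairness}

Let $\cP$ be the set of strict rankings of $O$ and $\cW$ the set of rankings with ties allowed. Rankings are strict except in Theorem~\ref{thm:ties}. An \emph{upper set} of a ranking is a set that contains, with each of its objects, every object ranked at least as high. A bundle $S$ \emph{dominates} $S'$ if
\[
|S\cap P|\ge|S'\cap P|\quad\text{for every upper set }P,
\]
and it does so \emph{strictly} if some inequality is strict. This is the usual pairwise dominance, under which the objects of $S'$ can be matched with distinct and weakly better objects of $S$. A \emph{consistent utility} for a strict ranking is an additive function on bundles whose values on objects are positive and strictly decrease along the ranking.

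For an integer $c\ge1$, an allocation satisfies \EFc\ if, for all agents $i$ and $j$, one can remove at most $c$ objects from $x_j$ so that $x_i$ dominates the remainder under $i$'s ranking. It is always best to remove the objects that $i$ ranks highest. For strict rankings, \EFc\ therefore says that envy is bounded by $c$ objects under every consistent utility. We call an allocation \emph{fair} if it is non-wasteful and satisfies \EFO.

\begin{lemma}\label{lem:share}
Let $x$ be non-wasteful and satisfy \EFc, and let $P$ be an upper set of agent $i$. Then $|P|\le n|x_i\cap P|+cd$. In particular, if $x$ is fair and $|P|\ge\ell n$ for an integer $\ell$, then $|x_i\cap P|\ge\ell$.
\end{lemma}

\begin{proof}
Each of the $d$ other agents holds at most $|x_i\cap P|+c$ objects of $P$.
\end{proof}

\subsection{Rules}

A \emph{rule} $f$ maps each profile of rankings to an allocation, and $f_i(\succ)$ is the bundle of agent $i$ at the profile $\succ$. Rules are thus deterministic and ordinal. A rule is fair, non-wasteful or \EFc\ if all its outcomes are. It is \emph{neutral} if permuting the objects in every ranking permutes the outcome in the same way. It is \emph{nonbossy} if a change of report that leaves an agent's own bundle unchanged leaves all bundles unchanged. These two conditions are assumed only in Proposition~\ref{prop:nb}.

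A \emph{draft} fixes which agent moves at each of $T$ turns and gives the mover the remaining object that she ranks highest. It \emph{proceeds in rounds} if no agent has a further turn until every agent has had as many turns as she has. Round-robin, the snake and the block--snake draft are examples. Such drafts are fair, because each agent prefers her pick in any round to every pick of the next round.

\section{Manipulability}\label{sec:manip}

\subsection{The incentive ratio}

The \emph{incentive ratio} $\IR(f)$ is the least $\lambda\ge1$ such that
\[
v\big(f_i(\succ'_i,\succ_{-i})\big)\le\lambda\,v\big(f_i(\succ)\big)
\]
for all profiles $\succ$, agents $i$, reports $\succ'_i$ and utilities $v$ consistent with $\succ_i$. It is infinite if there is no such $\lambda$. The ratio can be computed by counting objects.

\begin{lemma}\label{lem:ratio}
For $1\le\lambda<\infty$, we have $\IR(f)\le\lambda$ if and only if
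\[
|f_i(\succ'_i,\succ_{-i})\cap P|\le\lambda\,|f_i(\succ)\cap P|
\]
for all $\succ$, $i$ and $\succ'_i$ and every upper set $P$ of $\succ_i$.
\end{lemma}

\begin{proof}
The consistent utilities are the functions $S\mapsto\sum_P\omega_P|S\cap P|$, where $P$ runs over the nonempty upper sets and every $\omega_P$ is positive. Summing the inequalities gives one direction. Letting all weights but one tend to zero gives the other.
\end{proof}

A rule is \emph{strategy-proof} if the truthful bundle always dominates the bundle from any misreport, that is, if its ratio is $1$. It is \emph{weakly strategy-proof} if the bundle from a misreport never strictly dominates the truthful one.

\subsection{Attainable sets and blocked objects}

Fix an agent $i$ and the reports of the others. A set of objects is \emph{attainable} for $i$ if some report gives her a bundle that contains it. An object $z$ is \emph{blocked} for $i$ if $\{z\}$ is not attainable. Neither notion depends on $i$'s own report. Fairness limits how many objects can be kept from her.

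\begin{lemma}\label{lem:extend}
Let $f$ be fair, and fix $i$ and $\succ_{-i}$. Suppose that $i$ receives all of the set $I$ whenever it is an upper set of her report. Then there are at most $(|I|+1)d$ objects $z$ for which $I\cup\{z\}$ is not attainable. In particular, at most $d$ objects are blocked for $i$.
\end{lemma}

\begin{proof}
Otherwise let $i$ rank $I$ first and $(|I|+1)d+1$ such objects next. Together they form an upper set of size $(|I|+1)n$. She receives $I$ and, by Lemma~\ref{lem:share}, another object $z$ of this upper set. Then $I\cup\{z\}$ is attainable, a contradiction. The last claim is the case $I=\emptyset$.
\end{proof}

\section{The least manipulable fair rules}\label{sec:main}

\subsection{Drafts are optimal}

Part (a) of our main theorem is due to \citet{XL2020}, and we include a short proof for completeness. Part (b) is new.

\begin{theorem}\label{thm:main}
Let $n\ge2$.
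\begin{enumerate}[label=(\alph*),nosep]
\item Every draft has incentive ratio at most $2$.
\item If $k\ge300$, every fair rule has incentive ratio at least $2$.
\end{enumerate}
Hence, for $k\ge300$, the least incentive ratio of a fair rule is exactly $2$, and every draft that proceeds in rounds attains it.
\end{theorem}

The idea behind (b) is to read Lemma~\ref{lem:extend} as a budget: each agent can be denied one object per rival. If lying cannot double her utility, she is almost always entitled to her two best unblocked objects. Two agents cannot be entitled to the same object, so the rule must block it for one of them, and it must do so without knowing whether she wants it. With two entitlements per agent, this uses up the whole budget. Every agent must then yield to about half of her rivals.

Such balanced priorities contain many cycles. When the three agents of a cycle want the same object, each has priority over whoever wins the contest between the other two. Resolving this conflict takes further blocks, and none are left.

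A general rule has no fixed priorities, since a third agent's report may decide who wins a contest. The proof therefore counts blocks in expectation, at a random profile in which several agents often share their second choice. It uses fairness only through the guarantee that each agent receives one of her top $n$ objects and two of her top $2n$. We have not tried to minimize the constant $300$.

\subsection{Fewer objects}

Protecting three objects instead of two exceeds the budget by a wide margin, and far fewer objects are then needed.

\begin{theorem}\label{thm:nine}
Let $n\ge2$ and $k\ge9$, and let $f$ be fair. There are a profile, an agent and a number $\ell\le3$ such that the agent does not receive all of her top $\ell$ objects, although a misreport would give her all of them. In particular, $\IR(f)\ge3/2$ and $f$ is not strategy-proof.
\end{theorem}

This manipulation also benefits an agent with \emph{lexicographic} preferences, who compares two bundles by the best object on which they differ.

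\subsection{More envy}

A \emph{booster draft} \citep{Caspari2026} splits the objects in advance into $\lceil T/n\rceil$ pools of size $n$, adding dummy objects ranked last if necessary. In each pool the agents choose one object apiece, in an order that is reversed from one pool to the next. The pools do not interact, so the rule is strategy-proof. An agent chooses after a given rival in at most $\lceil T/(2n)\rceil$ pools, so the rule satisfies \EFc\ with $c=\lceil T/(2n)\rceil$. It is thus fair when $T\le2n$, but in general it permits envy of about half a bundle. No strategy-proof rule improves on this order of magnitude.

\begin{theorem}\label{thm:envy}
Let $n\ge2$. If a non-wasteful and strategy-proof rule satisfies \EFc, then $c>k/1200$.
\end{theorem}

Under strategy-proofness the attainable sets form a matroid. The proof shows that if $c$ is much smaller than $k$, an agent with a random ranking obtains most of the objects that both she and a rival rank highly. This cannot hold for both of them.

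\section{Weak strategy-proofness}\label{sec:wsp}

A lie that improves the top of a bundle may worsen its bottom, and weak strategy-proofness permits such lies. Once ties are allowed, an agent can be indifferent among all objects outside a short list, and a loss at the bottom no longer protects the rule. Say that a rule has \emph{fixed sizes} if the number of objects that each agent receives does not depend on the profile. Every draft has fixed sizes. By Lemma~\ref{lem:share}, so does every fair rule when $r=0$.

\begin{theorem}\label{thm:ties}
For every $n\ge2$ there is a $T_0$ such that, if $T\ge T_0$, no fair rule on $\cW^N$ with fixed sizes is weakly strategy-proof.
\end{theorem}

The proof obtains from Ramsey's theorem the symmetry that neutrality would otherwise supply. For strict rankings we need additional conditions, but two objects per agent suffice.

\begin{proposition}\label{prop:nb}
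Let $n\ge2$, $k\ge2$ and $r=0$. No fair, neutral and nonbossy rule on $\cP^N$ is weakly strategy-proof.
\end{proposition}

The proof adapts the two-agent argument of \citet{CY2026}, who reach the same conclusion for any number of agents under full strategy-proofness.

\section{Related literature}\label{sec:lit}

Earlier impossibilities for three or more agents rely on conditions besides fairness and incentives. Efficiency and nonbossiness lead to sequential dictatorships \citep{Papai2001,Hatfield2009}. \citet{CB2026} and \citet{Caspari2026} show that bounded envy conflicts with incentives among efficient rules, and the former also treat rules that respect a priority. \citet{BMM2024} drop efficiency but keep neutrality and nonbossiness, and they ask for impossibilities without either condition. Theorems~\ref{thm:main}--\ref{thm:envy} provide them for rules based on rankings of objects. The two conditions do exclude relevant rules. The booster draft is not neutral, and \citet{CY2026} construct a bossy rule that is fair, neutral and strategy-proof when $k=1$.

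For two agents, \citet{ABCM2017} characterize the truthful mechanisms that allocate every object and deduce that none satisfies \EFO\ with five or more objects. \citet{TY2023} adapt their notion of control over an object to prove the lower bound of $3/2$. Both results allow cardinal reports, and in that respect they are more general than ours. Both use the fact that one agent's loss is the other's gain, which fails with a third agent. Our averaging argument takes the place of that fact. The incentive ratio itself comes from the study of Fisher markets \citep{CDZ2011}.

Lotteries offer another way around the conflict. \citet{BT2024} give a two-agent mechanism that is truthful in expectation and always satisfies \EFO, together with weaker guarantees for more agents. The connection between matroids and bundles that dominate all others, which we use for Theorem~\ref{thm:envy}, goes back to \citet{Gale1968}.

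\section{Conclusion}\label{sec:conclusion}

A group that has many objects to divide, collects only rankings and insists on \EFO\ cannot lower the worst-case reward for lying by abandoning the draft. Since all drafts that proceed in rounds are optimal in this sense, the group may choose among them on other grounds, such as the compensation principles of \citet{CY2026}. A group that insists on strategy-proofness must accept envy that grows in proportion to the bundles.

Three questions remain. The first is whether Proposition~\ref{prop:nb} survives without nonbossiness, as \citet{CY2026} ask, or without neutrality as well, in line with a conjecture of \citet{CB2026}. The second is where, between $2n$ and $9n$ objects, fairness and strategy-proofness become incompatible. The third is how far cardinal reports can reduce the incentive ratio for three or more agents when \EFO\ is required only at the reported utilities.

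\appendix

\section{Auxiliary results}\label{app:aux}

Fix a reference order on $O$. To \emph{report a list} of distinct objects is to rank them first, in the order listed, followed by all other objects in the reference order.

Theorems~\ref{thm:nine} and~\ref{thm:envy} use the following experiment. Given $q$ with $qn\le T$, draw distinct objects $z_{it}$, for $i\in N$ and $1\le t\le q$, uniformly at random, and let agent $i$ report the list $(z_{i1},\dots,z_{iq})$. For $j\ne i$, let $\succ^{ijt}$ be the profile obtained when $i$ lists $z_{jt}$ in place of $z_{it}$. Only $i$'s report changes, so her attainable sets do not. Let $A_{ijt}$ be the event that $i$ receives $z_{jt}$ at $\succ^{ijt}$.

\begin{lemma}\label{lem:half}
For every rule and every $t$, the average of $\Pr(A_{ijt})$ over the ordered pairs $i\ne j$ is at most $1/2$.
\end{lemma}

\begin{proof}
Exchanging $z_{it}$ and $z_{jt}$ preserves the distribution of the draw and turns $\succ^{jit}$ into $\succ^{ijt}$. So $\Pr(A_{jit})$ is the probability that $j$ receives $z_{jt}$ at $\succ^{ijt}$. That event is disjoint from $A_{ijt}$, whence $\Pr(A_{ijt})+\Pr(A_{jit})\le1$.
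\end{proof}

\section{Proofs of the results in the text}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Run the draft once with $i$'s true ranking and once with a misreport, and let $R$ and $R'$ be the sets of objects that remain before a given turn. They have the same size, so $|R\setminus R'|=|R'\setminus R|$. A turn of $i$ raises this number by at most one.

A turn of another agent does not raise it. This is clear if she picks the same object in both runs. Otherwise suppose, by symmetry, that she prefers her pick from $R$. That object lies in $R\setminus R'$, so removing it from $R$ lowers $|R\setminus R'|$ by one, and removing her other pick from $R'$ raises it by at most one.

Now let $P$ be an upper set of which $i$ truthfully receives $\ell$ objects. These are her first $\ell$ picks. If she has no further turn, no report gives her more than $\ell$ objects. If she has one, then just before it $P\cap R=\emptyset$, so $|P\cap R'|\le|R'\setminus R|\le\ell$. The misreport therefore gives her at most $2\ell$ objects of $P$, and Lemma~\ref{lem:ratio} applies.
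\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that $f$ is fair and $\IR(f)<2$. By Lemma~\ref{lem:ratio}, the following holds at every profile.
\begin{enumerate}
\item[($*$)] If an upper set of an agent contains an attainable set of $\ell\le2$ objects, she receives at least $\ell$ objects of that upper set.
\end{enumerate}
By Lemma~\ref{lem:extend}, each agent therefore has at most $d$ blocked objects, and for each unblocked object $z$ there are at most $2d$ objects $y$ for which $\{y,z\}$ is not attainable.

\smallskip\noindent\emph{The random profile.}
Draw distinct objects
\[
a_1,\dots,a_n,\qquad e_1,\dots,e_n,\qquad g_1,\dots,g_{2d}
\]
uniformly at random. Independently of these and of each other, draw labels $t_1,\dots,t_n$ uniformly from $\{1,\dots,2d\}$. Put $b_i=g_{t_i}$, and let agent $i$ report the list $(a_i,b_i,e_i)$.

Let $H_i=(a_j,b_j,e_j,t_j)_{j\ne i}$, and let $L_i$ be the set of objects blocked for $i$ at this profile. It is determined by $H_i$. Define
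\[
\alpha_i=\frac{|\{j\ne i:a_j\in L_i\}|}{d},\qquad
\gamma_i=\frac{|\{j\ne i:e_j\in L_i\}|}{d},\qquad
p_i=\Pr(b_i\in L_i\mid H_i).
\]
Let $\alpha$, $\gamma$ and $p$ be the averages over $i$ of $\E\alpha_i$, $\E\gamma_i$ and $\E p_i$.

Given $H_i$ and $b_i$, the object $a_i$ is uniform on a set of at least $T-3d-1\ge297d$ objects. Hence, for any object $z\notin L_i$ that is determined by $H_i$ and $b_i$,
\begin{equation}\label{eq:pair}
\Pr\big(\{a_i,z\}\text{ is attainable for }i\mid H_i,b_i\big)\ge\theta,\qquad\text{where }\theta=\frac{295}{297}.
\end{equation}

\smallskip\noindent\emph{Step 1: the budget.}
Condition on $H_i$. The object $b_i$ is never one of the $a_j$ or $e_j$. It equals a given $b_j$, $j\ne i$, with probability $1/(2d)$. It equals a given object that does not occur in $H_i$ with probability at most $1/(T-3d)\le1/(2d)$. Thus $2d\,p_i\le|L_i|-d\alpha_i-d\gamma_i$. Since $|L_i|\le d$, for every value of $H_i$ we have
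\begin{equation}\label{eq:budget}
\alpha_i+\gamma_i+2p_i\le1.
\end{equation}

\smallskip\noindent\emph{Step 2: first choices.}
Fix $i\ne j$, and modify the profile by letting $j$ list $a_i$ in place of $a_j$. Both agents now rank $a_i$ first, so by ($*$) it is blocked for at least one of them. For $j$, whose rivals' reports are unchanged, this has probability $\Pr(a_i\in L_j)$. For $i$ it has probability $\Pr(a_j\in L_i)$, because the reports that $i$ now faces are those of the draw in which $a_i$ and $a_j$ are exchanged. These two probabilities sum to at least one, and averaging over pairs gives
\begin{equation}\label{eq:first}
\alpha\ge1/2.
\end{equation}

\smallskip\noindent\emph{Step 3: second choices.}
At the unmodified profile, ($*$) gives $b_i$ to agent $i$ whenever $\{a_i,b_i\}$ is attainable. By \eqref{eq:pair}, the expected number of agents who receive their second choice is at least $n\theta(1-p)$. It is at most the expected number of distinct labels, which is
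\[
2d\Big(1-\Big(1-\frac1{2d}\Big)^{n}\Big)
=n\int_0^1\Big(1-\frac{u}{2d}\Big)^{d}\,\mathrm{d}u
\le n\int_0^1\exp(-u/2)\,\mathrm{d}u<0.787\,n.
\]
Therefore
\begin{equation}\label{eq:second}
p>1-0.787/\theta>0.2076.
\end{equation}

\smallskip\noindent\emph{Step 4: third choices.}
Fix $i\ne j$, and modify the profile by letting $j$ report $(a_j,b_j,a_i)$. Her attainable sets are unchanged. Suppose that $b_j\in L_j$ and that $\{a_j,a_i\}$ is attainable for $j$. By ($*$) she receives two of her top three objects, and these must be $a_j$ and $a_i$. Agent $i$ then does not receive her first choice $a_i$, so by ($*$) it is blocked for her at the modified profile.

The reports that $i$ faces there are those of the draw in which $a_i$ and $e_j$ are exchanged, so $a_i$ is blocked for her with probability $\Pr(e_j\in L_i)$. We now apply \eqref{eq:pair} to agent $j$ and $z=a_i$, which is determined by $H_j$, and obtain
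\[
\Pr(e_j\in L_i)\ \ge\ \theta\Pr(b_j\in L_j,\ a_i\notin L_j)\ =\ \theta\,\E\big[p_j\mathbf 1\{a_i\notin L_j\}\big].
\]
The average of the right side over $i\ne j$ is $\theta\,\E[p_j(1-\alpha_j)]$, which is at least $2\theta\,\E[p_j^2]$ by \eqref{eq:budget}. Averaging over $j$ and using Jensen's inequality gives
\begin{equation}\label{eq:third}
\gamma\ge2\theta p^2.
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Averaging \eqref{eq:budget} and substituting \eqref{eq:first}--\eqref{eq:third} yields
\[
1\ \ge\ \alpha+2p+\gamma\ \ge\ \tfrac12+2p+2\theta p^2\ >\ 0.5+0.4152+0.0856\ >\ 1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
Suppose instead that every agent always receives each of her upper sets of at most three objects that is attainable. Lemma~\ref{lem:extend} then applies to every attainable set of at most two objects.

Run the experiment of Appendix~\ref{app:aux} with $q=3$. Fix $i$, condition on the others' lists, and let $W$ be the set of the $3d$ objects on them. The number of objects of $W$ that are blocked for $i$ is $(1-s)d$ for some $s\in[0,1]$. Let $\beta_t$ be the fraction of the agents $j\ne i$ for whom $z_{jt}$ is not blocked for $i$. Then $\beta_1+\beta_2+\beta_3=2+s$.

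Let $z\in W$ be unblocked. A blocked object cannot be added to any attainable set. So by Lemma~\ref{lem:extend}, at most $2d-(1-s)d=(1+s)d$ objects outside $W$ fail to form an attainable pair with $z$. Likewise, at most $(2+s)d$ objects outside $W$ fail to extend a given attainable pair. Each of $z_{i1}$ and $z_{i2}$ is drawn in turn from at least $T-3d-1>6d$ objects outside $W$. Hence $\{z,z_{i1}\}$ is attainable with probability greater than $(5-s)/6$, and $\{z,z_{i1},z_{i2}\}$ with probability greater than $(5-s)(4-s)/36$.

The event $A_{ijt}$ occurs whenever $\{z_{i1},\dots,z_{i,t-1},z_{jt}\}$ is attainable. If $\pi_t$ is its conditional probability averaged over $j\ne i$, then
\[
\pi_1\ge\beta_1,\qquad \pi_2\ge\frac{5-s}{6}\,\beta_2,\qquad \pi_3\ge\frac{(5-s)(4-s)}{36}\,\beta_3.
\]
One of the last two inequalities is strict, because $\beta_2+\beta_3\ge1$. Consequently
\[
\pi_1+\tfrac65\pi_2+\tfrac95\pi_3
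>\beta_1+\Big(1-\frac s5\Big)\beta_2+\Big(1-\frac{9s}{20}\Big)\beta_3
\ge2+s-\frac s5-\frac{9s}{20}\ge2.
\]
By Lemma~\ref{lem:half}, the expectation of the left side, averaged over $i$, is at most $\frac12(1+\frac65+\frac95)=2$. This contradiction proves the first claim. The bound on the ratio follows from Lemma~\ref{lem:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envy}]
Let $f$ be non-wasteful, strategy-proof and \EFc, and suppose that $k\ge1200c$.

\smallskip\noindent\emph{Step 1: the matroid.}
Fix $i$ and the others' reports. Subsets of attainable sets are attainable. Let $I$ and $J$ be attainable with $|I|<|J|$, and let $i$ rank $I$ first and $J\setminus I$ next. By strategy-proofness she receives $I$ and at least $|J|$ objects of $I\cup J$, so some object of $J\setminus I$ extends $I$. The attainable sets are thus the independent sets of a matroid. Let $\rho$ be its rank function, and let $\spn S=\{z:\rho(S\cup\{z\})=\rho(S)\}$.

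By strategy-proofness, $i$ receives exactly $\rho(P)$ objects of each of her upper sets $P$. She therefore receives an object if and only if it lies outside the span of the objects that she ranks above it. Applying Lemma~\ref{lem:share} to a report that has $\spn S$ as an upper set gives
\begin{equation}\label{eq:span}
|\spn S|\le n\rho(S)+cd\le n(|S|+c)\qquad\text{for every }S\subseteq O.
\end{equation}

\smallskip\noindent\emph{Step 2: contested objects.}
Run the experiment of Appendix~\ref{app:aux} with $q=16c$. Fix $i$ and condition on the others' lists. Let $W$ be the set of the $16cd$ objects on them, and let $Z$ be the random set of objects on $i$'s list. Draw $w_1,\dots,w_c$ uniformly from $W$, independently of each other and of $Z$. Put $X=Z\cup\{w_1,\dots,w_c\}$ and $\pi=\Pr(w_1\notin\spn Z)$. Adding the $w$'s to $Z$ shows that
\[
\E\rho(X)\le16c+c\pi.
\]

Now reveal the $w$'s first and the objects of $Z$ afterward, one at a time. By \eqref{eq:span}, each $w$ lies in the span of its predecessors with probability at most $2cn/(16cd)\le1/4$. Each object of $Z$ is drawn from at least $(k-16c)n$ objects, so it lies in the span of its predecessors with probability at most $18c/(k-16c)<1/64$. Hence
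\[
\E\rho(X)>\tfrac34c+\tfrac{63}{64}\cdot16c=16c+\tfrac12c,
\]
and $\pi>1/2$. By Step~1, the event $A_{ijt}$ occurs whenever $z_{jt}\notin\spn Z$. The average of $\Pr(A_{ijt})$ over all $i\ne j$ and $t$ therefore exceeds $1/2$, contrary to Lemma~\ref{lem:half}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ties}]
Let $f$ be fair and weakly strategy-proof, with fixed sizes. Throughout, agents $3,\dots,n$ report indifference among all objects. For a set $S$ of $n$ objects, let $D(S)$ be the ranking with two indifference classes, $S$ above $O\setminus S$. For $i\in\{1,2\}$, say that $S'$ is \emph{attainable for $i$ against $S$} if it is attainable when the other of the two agents reports $D(S)$. In that case $i$ receives $S'$ if she reports $D(S')$. Otherwise some misreport would give her a bundle of the same size with more objects of $S'$, which strictly dominates her own. It thus suffices to find intersecting $n$-element sets $S_1$ and $S_2$ such that $S_1$ is attainable for agent $1$ against $S_2$, and $S_2$ for agent $2$ against $S_1$.

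\smallskip\noindent\emph{Step 1: a homogeneous set.}
Let $<$ be the reference order. Two $n$-element sets $S$ and $S'$ with exactly one common object have a union of size $2n-1$. Their \emph{pattern} records which positions of the union, in the order $<$, belong to $S$ and which to $S'$. Color each set of $2n-1$ objects by recording, for $i=1,2$ and each pattern, whether the corresponding $S'$ is attainable for $i$ against the corresponding $S$. The number of colors depends only on $n$. By the theorem of \citet{Ramsey1930}, if $T$ is large enough there is a set $K\subseteq O$ of any prescribed size whose subsets of size $2n-1$ all have the same color. Within $K$, attainability depends only on the agent and the pattern.

\smallskip\noindent\emph{Step 2: an exposed position.}
Take $K$ large enough to contain objects $s_1,\dots,s_n$ and sets $G_0,\dots,G_n$ with
\[
G_0<s_1<G_1<\dots<s_n<G_n,\qquad |G_m|=n\big(2n+|G_0|+\dots+|G_{m-1}|\big).
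\]
Let $S=\{s_1,\dots,s_n\}$. Against $D(S)$, let agent $i$ report the indifference classes $S,G_0,\dots,G_n$ in this order, followed by the remaining objects. By Lemma~\ref{lem:share} she receives some object $s_{t(i)}$ of $S$. She also receives at least $2n+|G_0|+\dots+|G_{m-1}|$ objects of the upper set that ends with $G_m$, and hence at least $n$ objects of each $G_m$.

Every pattern in which the common object is the $t(i)$-th smallest of $S$ is therefore realized by a subset $S'$ of her bundle. By Step~1, for all $n$-element sets $U,U'\subseteq K$ whose only common object is the $t(i)$-th smallest of $U$, the set $U'$ is attainable for $i$ against $U$.

\smallskip\noindent\emph{Conclusion.}
Take $2n-1$ objects of $K$, and let $z$ be the one in position $t(1)+t(2)-1$. Put $z$ in both $S_1$ and $S_2$. Divide the other objects so that each set has $n$ elements and $z$ is the $t(1)$-th smallest of $S_2$ and the $t(2)$-th smallest of $S_1$. When the two agents report $D(S_1)$ and $D(S_2)$, both receive $z$, a contradiction.
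\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nb}]
Suppose that $f$ has all four properties. Every bundle has $k$ objects. By neutrality, when all agents report the same ranking, the recipient of an object depends only on its rank. Call ranks $(\ell-1)n+1,\dots,\ell n$ round $\ell$. By Lemma~\ref{lem:share}, each agent receives one rank in every round. Let $i$ be the agent who receives rank $n$.

Fix an allocation $x$ with bundles of size $k$, and for each $j\ne i$ a ranking $\succ_j$ that has $x_j$ as an upper set. Call a ranking $\succ^u$ \emph{compatible} if the outcome is $x$ when everyone reports it. Any orders within the bundles of $x$ extend to a compatible ranking. Starting from the profile at which everyone reports a compatible $\succ^u$, let the agents $j\ne i$ switch to $\succ_j$ one at a time. Each keeps $x_j$ by weak strategy-proofness, since under $\succ_j$ it strictly dominates every other bundle of size $k$. By nonbossiness the outcome remains $x$. Hence
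\[
f(\succ^u,\succ_{-i})=x\qquad\text{for every compatible }\succ^u.
\]

At least $n$ objects lie outside $x_i$. Let $Y$ be the bundle that $i$ receives against $\succ_{-i}$ when she ranks $n$ of them first. Lemma~\ref{lem:share} gives $Y\ne x_i$. Also $Y\ne x_j$ for $j\ne i$, because \EFO\ forbids $i$ to hold $j$'s top two objects. So $Y$ meets at least two bundles of $x$.

Choose a compatible $\succ^u$ in which the objects of $Y$ come first within each bundle. For $1\le\ell<k$, the number of objects of $Y$ in the first $\ell$ rounds is
\[
\sum_{j\in N}\min\{\ell,|Y\cap x_j|\}\ge\ell+1.
\]
Thus the $(\ell+1)$-th best object of $Y$ ranks above that of $x_i$, which lies in round $\ell+1$. The case $\ell=1$ also shows that the best object of $Y$ ranks above that of $x_i$, which ends round $1$. So $Y$ strictly dominates $x_i$ under $\succ^u$, and $i$ can manipulate at $(\succ^u,\succ_{-i})$.
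\end{proof}

\end{document}
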